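\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{euscript}

\newenvironment{roenumerate}{\begin{enumerate}[\upshape (i)]}{\end{enumerate}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{note}[thm]{Note}

\newcommand{\dfn}{\textbf}
\newcommand{\mdfn}[1]{\dfn{\mathversion{bold}#1}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\image}{image}
\newcommand{\cA}{{\EuScript A}}
\newcommand{\cF}{{\EuScript F}}
\newcommand{\cH}{{\EuScript H}}
\newcommand{\cP}{{\EuScript P}}
\newcommand{\cS}{{\EuScript S}}
\newcommand{\Ab}{{\EuScript A}b}
\newcommand{\h}{\mathrm{h}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ra}{\xrightarrow{}}
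\newcommand{\xra}{\xrightarrow}
\newcommand{\iso}{\cong}

\begin{document}

\title[Extending phantom maps]{Extending Phantom Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 Christensen and Strickland showed that the category of spectra is a
 non-split extension of the category of homology theories by the
 square-zero ideal of phantom maps, and that this ideal is given by an
 $\Ext$ functor.  We give a shorter proof.  A single homotopy pushout
 shows that a phantom map extends, as a phantom map, over any map that
 is injective on homology theories.  The square-zero property, the
 $\Ext$ formula and the bounds on projective and injective dimension
 all follow quickly.  We deduce the failure of splitting from the
 finiteness of the mod $n$ Moore spectrum.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper gives a short proof of the central result of Christensen
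and Strickland~\cite{cs}, which describes how spectra differ from the
homology theories they represent.  The two categories differ by the
phantom maps.  These form a square-zero ideal, they can be computed as
$\Ext$ groups, and the resulting extension of categories does not
split.

Section~\ref{se:brown} recalls the axioms, which are those
of~\cite{cs}, and some of their formal consequences.
Section~\ref{se:extend} proves an extension lemma for phantom maps and
derives the positive results from it.  Section~\ref{se:split}, which
is independent of Section~\ref{se:extend}, treats the splitting
question.  No result of~\cite{cs} is assumed in the proofs.

Here are the statements, with some history.  Let $\cS$ be a monogenic
Brown category, let $\cA$ be the category of additive functors on its
finite objects, and let $\h_X\in\cA$ be the homology theory
represented by $X$.  A map $f$ is \dfn{phantom} if $\h_f=0$, and
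$\cP(X,Y)\subseteq[X,Y]$ is the subgroup of such maps.  The first
three theorems are Theorems~1.2 and~1.3 and Proposition~1.4
of~\cite{cs}.

\begin{thm}\label{th:square}
 If $f\colon X\ra Y$ and $g\colon Y\ra Z$ are phantom, then $gf=0$.
\end{thm}

\begin{thm}\label{th:ext}
 The groups $\cP(\Sigma^{-1}X,Y)$ and $\Ext^1_\cA(\h_X,\h_Y)$ are
 isomorphic, naturally in $X$ and $Y$.
\end{thm}

\begin{thm}\label{th:dim}
 A homology theory has projective dimension and injective dimension at
 most one in $\cA$.  Conversely, an object of $\cA$ for which either
 dimension is finite is a homology theory.
\end{thm}

Theorem~\ref{th:square} and the bound on projective dimension were
found independently by Neeman~\cite{ne}, and Ohkawa~\cite{oh} proved
Theorem~\ref{th:square} for classical spectra.  The proofs
in~\cite{cs} and~\cite{ne} obtain a resolution of length one by
building a cone from a presentation of $\h_X$ and splitting $X$ off
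it; see also~\cite[Section~1]{mr}.  In~\cite{cs} the injective bound
is then deduced from the projective one, using Brown--Comenetz duality
and an $\Ext^2$ argument.

The simplest proof of Theorems~\ref{th:square} and~\ref{th:ext} that
we know of, and the closest to ours, is due to Pirashvili and
Redondo~\cite{pr}.  They saw that Theorem~\ref{th:square} holds for
any exact functor that is full and reflects isomorphisms.  They choose
a map from the cofibre sequence of $f$ to that of $gf$ and split the
latter by a diagram chase.  For Theorem~\ref{th:ext} they work with
Yoneda extensions, which requires a further lemma realising short
exact sequences by cofibre sequences.  They do not treat
Theorem~\ref{th:dim}.

We use the same properties of $\h$, but begin with the following
statement.

\begin{lemma}\label{le:intro}
 If $i\colon Y\ra C$ is a map such that $\h_i$ is monic, then
 $i^*\colon\cP(C,Z)\ra\cP(Y,Z)$ is surjective for every $Z$.
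\end{lemma}

The dual of this statement occurs in the third step of the proof
in~\cite{pr}, as a consequence of the square-zero property.  Our
observation is that it has a direct proof, using one cofibre sequence
and no diagram chase.  Taking $i$ to be the cofibre of a phantom map
then gives Theorem~\ref{th:square}.  Taking $C$ to be a wedge of
finite spectra gives the resolution of length one, from which
Theorem~\ref{th:ext} is read off as in~\cite{cs}.  Reversing the
arrows gives the injective bound.  For Theorem~\ref{th:square} alone
the saving over~\cite{pr} is modest.  The larger saving is that this
one lemma also replaces the realisation lemma of~\cite{pr}, the cone
construction of~\cite{cs,ne}, and the separate treatment of injective
dimension.

The remaining part of the result concerns the classical stable
homotopy category.

\begin{thm}\label{th:split}
 There are spectra $X$ and $Y$ for which the class of the extension of
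 Abelian groups
 \[ 0\ra\cP(X,Y)\ra[X,Y]\ra\cA(\h_X,\h_Y)\ra 0 \]
 has infinite order and is not divisible by any integer $n>1$.
\end{thm}

Section~6 of~\cite{cs} proves this one prime at a time.  It identifies
phantom cohomology classes with pure extensions, computes the
Ext-$p$-completion of $\bigoplus_k\Z/p^k$, and analyses its Ulm
subgroup.  Our example is a Moore spectrum version of theirs, but none
of these calculations is needed.  We observe that a map $X\ra Y$ of
finite order factors through a finite spectrum, and we write down
natural transformations of finite order that do not.

\section{Brown categories}\label{se:brown}

\begin{defn}
 A \dfn{monogenic Brown category} is a triangulated category $\cS$
 with coproducts and a compatible closed symmetric monoidal structure,
 whose unit $S^0$ is small and is a graded weak generator, and which
 satisfies the representability axiom stated below.
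\end{defn}

We call the objects of $\cS$ spectra and the coproducts wedges.  The
\dfn{finite} spectra form the thick subcategory $\cF$ generated by
$S^0$.  They are small and strongly dualizable, $\cF$ is essentially
small, and Spanier--Whitehead duality $D$ is an equivalence
$\cF^{\mathrm{op}}\simeq\cF$; see~\cite[Section~2.1]{hps}.

It is convenient to let $\cA$ be the category of additive functors
$\cF^{\mathrm{op}}\ra\Ab$ and to put $\h_X(W)=[W,X]$.  Since
$[DW,X]=\pi_0(X\wedge W)$, composition with $D$ converts this to the
covariant convention of~\cite{cs}.  An object of $\cA$ is a
\dfn{homology theory} if it takes cofibre sequences to exact
sequences.  The \dfn{representability axiom} says that $\h$ is full
and that each homology theory is isomorphic to some $\h_X$.  It is a
hypothesis of the theorems, here as in~\cite{cs}.  For classical
spectra it is a theorem of Adams~\cite{ad}.

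The functor $\h\colon\cS\ra\cA$ therefore has the following
properties.
\begin{enumerate}[\upshape (a)]
 \item It takes cofibre sequences to exact sequences, and $f$ is
  phantom if and only if $\Sigma f$ is.
 \item It reflects isomorphisms, since $S^0$ is a graded weak
  generator.
 \item It is full.
\end{enumerate}
Call a map $u$ \mdfn{$\cA$-monic} or \mdfn{$\cA$-epic} when $\h_u$ is
monic or epic.  By~(a), in a cofibre sequence
\[ T\xra{f}U\xra{u}V\xra{v}\Sigma T \]
it is equivalent that $f$ be phantom, that $u$ be $\cA$-monic, or that
$v$ be $\cA$-epic.  When these conditions hold, $\h_v$ is the cokernel
of $\h_u$.

The next two lemmas are standard, and versions of both are
in~\cite{cs}.

\begin{lemma}\label{le:split}
 Any left inverse of $\h_u$ is induced by a left inverse of $u$, and
 likewise for right inverses.
\end{lemma}

\begin{proof}
 By~(c), a left inverse of $\h_u$ has the form $\h_s$.  Then
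 $\h_{su}=1$, so $su$ is invertible by~(b), and $(su)^{-1}s$ is the
 required map.  Right inverses are handled dually.
\end{proof}

By the Yoneda lemma, the functors $\h_W$ with $W$ finite are
projective generators of $\cA$.  Filtered colimits in $\cA$ are exact,
so $\cA$ also has enough
injectives~\cite[Th\'eor\`eme~1.10.1]{gr}.

\begin{lemma}\label{le:finite}
 An object of $\cA$ of finite projective or injective dimension is a
 homology theory.
\end{lemma}

\begin{proof}
 A projective is a retract of a sum of functors $\h_W$, so it is a
 homology theory.  Let $E$ be injective and let $U\ra V\ra W$ be a
 cofibre sequence in $\cF$.  Applying the exact functor $\cA(-,E)$ to
 $\h_U\ra\h_V\ra\h_W$ shows that $E(W)\ra E(V)\ra E(U)$ is exact, so
 $E$ is a homology theory as well.

 Evaluating a short exact sequence in $\cA$ on a doubly infinite
 cofibre sequence gives a short exact sequence of chain complexes.
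 Hence, if two of its terms are homology theories, so is the third.
 The lemma follows by induction on the dimension.
\end{proof}

\section{Extending phantom maps}\label{se:extend}

We begin with Lemma~\ref{le:intro}.

\begin{lemma}\label{le:extend}
 Let $i\colon Y\ra C$ be $\cA$-monic and let $g\colon Y\ra Z$ be
 phantom.  Then $g=g'i$ for some phantom map $g'\colon C\ra Z$.
\end{lemma}

\begin{proof}
 Form the homotopy pushout, that is, a cofibre sequence
 \[ Y\xra{(i,-g)}C\vee Z\xra{(a,b)}V, \]
 so that $ai=bg$.  The first map induces the monomorphism $(\h_i,0)$,
 so $\h_V=\coker(\h_i)\oplus\h_Z$.  The projection
 $\rho\colon\h_V\ra\h_Z$ satisfies $\rho\h_a=0$ and $\rho\h_b=1$.  By
 Lemma~\ref{le:split}, $\rho$ is induced by a map $r$ with $rb=1$.
 Then $g'=ra$ is phantom, and $g'i=rbg=g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:square}]
 The cofibre $i\colon Y\ra C$ of $f$ is $\cA$-monic, so $g=g'i$ and
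 $gf=g'if=0$.
\end{proof}

The same lemma supplies projective resolutions.

\begin{prop}\label{pr:proj}
 For each spectrum $X$ there is a cofibre sequence
 \[ \Sigma^{-1}X\xra{\delta}P\xra{i}Q\xra{q}X \]
 in which $\delta$ is phantom and $P$ and $Q$ are retracts of wedges
 of finite spectra.  In particular, $0\ra\h_P\ra\h_Q\ra\h_X\ra 0$ is a
 projective resolution.
\end{prop}

\begin{proof}
 Let $Q$ be the wedge of one copy of $W$ for each map $W\ra X$, where
 $W$ runs through a skeleton of $\cF$.  The evident map $q$ is
 $\cA$-epic, so in the resulting cofibre sequence $\delta$ is phantom
 and $i$ is $\cA$-monic.  Phantom maps out of $Q$ vanish, since they
 vanish on each summand.  By Lemma~\ref{le:extend}, phantom maps out
 of $P$ vanish too.

 Now choose an $\cA$-epic map $Q'\ra P$ from a wedge of finite spectra
 in the same way.  Its cofibre is a phantom map out of $P$, hence
 zero, so $P$ is a retract of $Q'$.  Finally, $\h$ preserves
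 coproducts because finite spectra are small, so $\h_P$ and $\h_Q$ are
 projective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ext}]
 Use the sequence of Proposition~\ref{pr:proj}.  As $\h$ is full and
 phantom maps out of $P$ and $Q$ vanish, we have
 $\cA(\h_P,\h_Y)=[P,Y]$ and $\cA(\h_Q,\h_Y)=[Q,Y]$.  Therefore
 \begin{align*}
  \Ext^1_\cA(\h_X,\h_Y)
   &\iso\coker\bigl(i^*\colon[Q,Y]\ra[P,Y]\bigr)\\
   &\iso\image\bigl(\delta^*\colon[P,Y]\ra[\Sigma^{-1}X,Y]\bigr).
 \end{align*}
 Every map in this image is phantom, because $\delta$ is.  Conversely,
 a phantom map $\Sigma^{-1}X\ra Y$ vanishes on $\Sigma^{-1}Q$ and so
 factors through $\delta$.  Thus the image is $\cP(\Sigma^{-1}X,Y)$.

 Naturality in $Y$ is clear.  A map $X\ra X'$ lifts to a map between
 the corresponding wedges of finite spectra, and so extends to a map
 of the two cofibre sequences.  Both displayed isomorphisms commute
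 with such a map, which gives naturality in $X$.
\end{proof}

\subsection{The dual argument}

The proof of Lemma~\ref{le:extend} used only properties (a)--(c), and
these also hold for the functor
$\cS^{\mathrm{op}}\ra\cA^{\mathrm{op}}$.  We therefore have the
following.

\begin{lemma}\label{le:lift}
 Let $p\colon J\ra K$ be $\cA$-epic and let $g\colon T\ra K$ be
 phantom.  Then $g=pg'$ for some phantom map $g'\colon T\ra J$. \qed
\end{lemma}

\begin{prop}\label{pr:inj}
 For each spectrum $X$ there is a cofibre sequence $X\ra J\ra K$ such
 that $0\ra\h_X\ra\h_J\ra\h_K\ra 0$ is an injective resolution.
\end{prop}

\begin{proof}
 Embed $\h_X$ in an injective object.  By Lemma~\ref{le:finite} and
 representability, the embedding is induced by a map $X\ra J$, whose
 cofibre $J\ra K$ is then $\cA$-epic.  If $f\colon T\ra J$ is phantom,
 its cofibre is an $\cA$-monic map out of $J$.  This splits in $\cA$,
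 and hence in $\cS$ by Lemma~\ref{le:split}, so $f=0$.  By
 Lemma~\ref{le:lift}, phantom maps into $K$ vanish too.

 Now choose an $\cA$-monic map $K\ra J'$ with $\h_{J'}$ injective.
 Its fibre is a phantom map into $K$, hence zero.  Thus $K$ is a
 retract of $J'$, and $\h_K$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dim}]
 A homology theory is isomorphic to some $\h_X$, so
 Propositions~\ref{pr:proj} and~\ref{pr:inj} give the two bounds.  The
 converse is Lemma~\ref{le:finite}.
\end{proof}

\section{The phantom sequence}\label{se:split}

From now on $\cS$ is the classical stable homotopy category.  Write
$S^0/n$ for the cofibre of $n\colon S^0\ra S^0$, so that
$\pi_0(S^0/n)=\Z/n$.  Write $S\Q$ for the rational sphere, so that
$[W,S\Q]=[W,S^0]\otimes\Q$ when $W$ is finite.  Define $X$ by a
cofibre sequence
\[ X\xra{e}S^0\ra S\Q, \]
and put $Y=\bigvee_{k\geq 1}S^0/k!$.  A map from a finite spectrum to
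$S^0$ factors through $e$ if and only if it has finite order.

\begin{lemma}\label{le:torsion}
 A map $u\colon X\ra Y$ of finite order has only finitely many nonzero
 components $X\ra S^0/k!$.
\end{lemma}

\begin{proof}
 If $nu=0$ with $n\geq 1$, then $u$ factors through $X\wedge S^0/n$.
 As $S\Q\wedge S^0/n=0$, this spectrum is isomorphic to $S^0/n$.  It
 is therefore small, and $u$ factors through a finite subwedge of $Y$.
\end{proof}

Let $\iota_k\colon S^0\ra S^0/k!$ be the bottom cell, which has order
$k!$, and put $c_k=\iota_k e$.

\begin{lemma}\label{le:order}
 If $t$ is an integer and $tc_k$ is phantom, then $k!$ divides $t$.
\end{lemma}

\begin{proof}
 Put $m=k!$ and consider the cofibre sequence
 $\Sigma^{-1}S^0/m\xra{d}S^0\xra{m}S^0$.  Since $md=0$, the map $d$
 factors through $e$.  Its source is finite, so $t\iota_kd=0$.  Hence
 $t\iota_k$ lies in $m\,\pi_0(S^0/m)=0$.
\end{proof}

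For $n\geq 1$, define a natural transformation
$\tau_n\colon\h_X\ra\h_Y$ by sending $x\in[W,X]$ to
\[ \tau_n(x)=\sum_{k\geq n}\frac{k!}{n}\,c_kx
   \;\in\;\bigoplus_k\,[W,S^0/k!]=[W,Y]. \]
The sum is finite, because $ex$ has some finite order $l$ and the
terms with $k\geq nl$ vanish.  Since $k!\,c_k=0$, we have $n\tau_n=0$.

\begin{proof}[Proof of Theorem~\ref{th:split}]
 Let $w\in\Ext(\cA(\h_X,\h_Y),\cP(X,Y))$ be the class of the
 extension.  Let $w_n\in\Ext(\Z/n,\cP(X,Y))$ be its pullback along the
 homomorphism $\Z/n\ra\cA(\h_X,\h_Y)$ sending $1$ to $\tau_n$.

 Suppose that $rw_n=0$ for an integer $r$.  This says that $r\tau_n$
 is induced by a map $u\colon X\ra Y$ with $nu=0$.  By
 Lemma~\ref{le:torsion}, the $k$th component of $u$ is zero for some
 $k\geq n$.  Thus $r(k!/n)c_k$ is phantom, and Lemma~\ref{le:order}
 shows that $n$ divides $r$.

 If $rw=0$, then $r$ is divisible by every $n$, so $r=0$.  If $w$ is
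 divisible by $n$, then $w_n=0$ because $n$ annihilates
 $\Ext(\Z/n,-)$, and the case $r=1$ gives $n=1$.
\end{proof}

Let $\cH\simeq\cS/\cP$ be the category of homology theories.  By
Theorem~\ref{th:square}, $\cP$ is a bimodule over $\cS/\cP$, and $\cS$
is a linear extension of $\cS/\cP$ by $\cP$ in the sense
of~\cite[Section~5]{cs}.  Such extensions are added by forming the
Baer sum at each pair of objects, so evaluation at $(X,Y)$ is a
homomorphism carrying the class of $\cS$ to $w$.

\begin{cor}
 The class of the linear extension $\cP\ra\cS\ra\cS/\cP$ has infinite
 order and is not divisible by any integer $n>1$.  There is no functor
 $s\colon\cH\ra\cS$ with $\h\circ s\simeq 1$.
\end{cor}

\begin{proof}
 The first statement follows from the same statement for $w$.  Since
 $\h$ preserves finite coproducts and reflects isomorphisms, a functor
 $s$ as in the second statement would preserve finite coproducts, and
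 so would be additive.  By~(b) and~(c), the given isomorphisms at
 $\h_X$ and $\h_Y$ are induced by isomorphisms $s(\h_X)\iso X$ and
 $s(\h_Y)\iso Y$.  With these identifications $s$ would split the
 sequence of Theorem~\ref{th:split}, contradicting $w\neq 0$.
\end{proof}

\begin{note}
 The proof of Theorem~\ref{th:split} reflects a familiar fact about
 Abelian groups (see~\cite{fu}).  The $p$-adic completion of
 $B=\bigoplus_k\Z/p^k$ has torsion elements outside $B$, whereas
 $\Ext(\Z/p^\infty,B)$ has none.  The transformations $\tau_n$ are the
 analogues of those elements, and Lemma~\ref{le:torsion} is the
 analogue of the second assertion.
\end{note}

\begin{thebibliography}{9}

\bibitem{ad}
J.~F. Adams, \emph{A variant of E.~H. Brown's representability
theorem}, Topology \textbf{10} (1971), 185--198.

\bibitem{cs}
J.~D. Christensen and N.~P. Strickland, \emph{Phantom maps and
homology theories}, Topology \textbf{37} (1998), 339--364;
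arXiv:math/9802008.

\bibitem{fu}
L.~Fuchs, \emph{Infinite Abelian groups}, vols.~I and~II, Academic
Press, 1970 and 1973.

\bibitem{gr}
A.~Grothendieck, \emph{Sur quelques points d'alg\`ebre homologique},
T\^ohoku Math. J. (2) \textbf{9} (1957), 119--221.

\bibitem{hps}
M.~Hovey, J.~H. Palmieri and N.~P. Strickland, \emph{Axiomatic stable
homotopy theory}, Mem. Amer. Math. Soc. \textbf{128} (1997), no.~610.

\bibitem{mr}
F.~Muro and O.~Ravent\'os, \emph{Transfinite Adams representability},
Adv. Math. \textbf{292} (2016), 111--180; arXiv:1304.3599.

\bibitem{ne}
A.~Neeman, \emph{On a theorem of Brown and Adams}, Topology
\textbf{36} (1997), 619--645.

\bibitem{oh}
T.~Ohkawa, \emph{A vanishing theorem of
Araki--Yosimura--Bousfield--Kan spectral sequences}, Hiroshima Math.
J. \textbf{23} (1993), 1--14.

\bibitem{pr}
T.~Pirashvili and M.~J. Redondo, \emph{Universal coefficient theorem
in triangulated categories}, Algebr. Represent. Theory \textbf{11}
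(2008), 107--114; arXiv:math/0604412.

\end{thebibliography}

\end{document}
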